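\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tb}{\tau_\bullet}
\newcommand{\HD}{\mathsf{D}}
\newcommand{\odd}{_{\rm odd}}

\title{Factorization of the Givental operator\\ modulo Hirota equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\CP^1$ the Givental formula is a bilinear equation on the Kontsevich $\tau$-function. Alexandrov conjectured that its operator is a sum of two tensor squares modulo Hirota equations, and checked this through order $q^3$. We prove the conjecture to all orders, find both operators and the Hirota remainder in closed form, and prove the two resulting linear equations. We also determine all symmetric Gaussian operators that factorize modulo the Hirota equations of KdV. Apart from the decoupled ones, they are exactly those defined by a sphere with an involution. As a consequence, the Givental operator of a semisimple two-dimensional Frobenius manifold of conformal dimension $d\ne0$ factorizes if and only if $d=1$, $d=\frac13$ or $d=-1$.
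\end{abstract}

\section{Introduction}

When the quantum cohomology of a target space $M$ is semisimple, the genus zero free energy of the topological string determines the higher ones. They are given by the formula
\begin{equation}\label{giv}
\exp\sum_{g>1}\hbar^{g-1}F^g_M(s)=\Big[e^{D'_M(s)}\prod_j\tb(\hbar\Delta_j;t^{(j)})\Big]_{t=0},
\end{equation}
proposed by Givental \cite{Giv} and proved in general by Teleman \cite{Tel}. Here $\tb$ is the Kontsevich $\tau$-function \cite{Kon}. The operator $D'_M$ is of second order, has constant coefficients, and includes a shift of the times.

For $M=\CP^1$ the left side is $1$, and (\ref{giv}) turns into the Song equation \cite{SS}
\begin{equation}\label{song}
e^{D'}\tb(x)\tb(y)\big|_{x=y=0}=1 .
\end{equation}
The operator $D'=D'_{\CP^1}$ is a series in $q=e^{-s_Q/2}$, where $s_Q$ is the coupling to the $2$-form.

Alexandrov \cite{A} made two conjectures in connection with (\ref{song}). The first says that, at the origin, every differential operator with constant coefficients is a combination of products of Virasoro operators. The second says that there are operators $f$ and $g$ with
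\begin{equation}\label{conj}
e^{D'}\equiv f\otimes f+2\hbar q\;g\otimes g\qquad\text{modulo Hirota equations.}
\end{equation}
The bilinear equation (\ref{song}) should then reduce to two linear ones,
\begin{equation}\label{lin}
f\tb|_{t=0}=1,\qquad g\tb|_{t=0}=0 .
\end{equation}
In \cite{A} the operators $f$ and $g$ were computed through orders $q^3$ and $q^2$, and the general form of the second conjecture was left open. Teleman's theorem gives (\ref{song}), but it gives neither (\ref{conj}) nor (\ref{lin}). Indeed, (\ref{conj}) concerns every KdV $\tau$-function, and a sum of two complex squares does not determine its summands.

Much has since been learned about Givental operators and integrability. Hirota equations for the descendant potential were found for $\CP^1$ by Milanov \cite{Mil}, and for genus zero Hurwitz Frobenius manifolds by Carlet, van de Leur and Shadrin \cite{CLS}. Givental operators were identified with data on spectral curves in \cite{DOSS}. The rank one Givental operators that act as KP symmetries were found in \cite{A2}, and KP integrability of topological recursion was shown to be equivalent to rationality of the curve in \cite{ABDKS}. The closest precedent for (\ref{conj}) is the even GUE partition function. It is a product of two shifted Hodge partition functions \cite{DLYZ}, each of which is $\tb$ in other times \cite{YZ}. We have not found a proof of (\ref{conj}) or (\ref{lin}) in the literature.

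Over $\C$ the right side of (\ref{conj}) is a symmetrized product of two factors. So we ask which Gaussian operators on two copies of a KdV $\tau$-function are products modulo Hirota equations. Our results are the following.
\begin{itemize}
\item Theorem \ref{main} answers this question for all operators that are symmetric in the two copies. Those that couple the copies and factorize are parametrized by one arbitrary power series. The factors are unique and explicit.
\item Theorem \ref{frob} shows that exactly three two-dimensional Frobenius manifolds with $d\neq0$ have this property. They are the quantum cohomology of $\CP^1$, the $A_2$ singularity, and the GUE (or Catalan) manifold.
\item Theorem \ref{cp1} proves (\ref{conj}) and (\ref{lin}) to all orders. This also gives a proof of (\ref{song}) that uses neither localization nor Teleman's theorem.
\end{itemize}
The first conjecture is elementary. It follows from the triangularity that underlies the known uniqueness of solutions of Virasoro constraints (see, for instance, \cite{KSo}), and we include the proof for completeness.

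Section 2 fixes the notation and describes the Givental operator in dimension two. Section 3 deals with the Virasoro operators, Section 4 with factorization, and Section 5 with the linear equations. Section 6 lists what remains open.

\section{Basic ingredients}

\paragraph{Times and Virasoro operators.}
Let $t_k$ be the times of enumerative geometry, as in \cite{A}. We mostly use the KdV times
\[
p_{2k+1}=\frac{t_k}{(2k+1)!!\sqrt\hbar},\qquad \p_m=\frac{\p}{\p p_m}\quad(m\text{ odd}).
\]
We give $\p_m$ weight $m$ and $p_m$ weight $-m$. For an odd series $h(a)=\sum h_ma^m$ we put $\p[h]=\sum_{m>0}h_m\p_m$. A \emph{kernel} is a symmetric power series $Q(a,b)=\sum Q_{mn}a^mb^n$ that is odd in each variable, and $Q(\p,\p)=\sum Q_{mn}\p_m\p_n$. The symbol $[\;\cdot\;]\odd$ denotes the part of a series that is odd in each of its variables.

We encode the times by the potential
\[
\Psi(a)=\sum_m p_ma^m-\frac{a^3}{3\sqrt\hbar}
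\]
and write $\tb[\Psi]$ for $\tb(p)$. The Virasoro operators $L_n$, $n\ge-1$, which annihilate $\tb$, are given by
\begin{equation}\label{vir}
2^{n+1}L_n=\p[a^{2n+1}\Psi']+\frac12\sum_{i+j=2n}\p_i\p_j+\frac18\delta_{n,0}+\frac12p_1^2\,\delta_{n,-1}.
\end{equation}

\paragraph{Hirota equations.}
We use two standard facts about KdV $\tau$-functions \cite{Dic}. First, every $\p_m\p_n\log\tau$ is a universal polynomial in $u=\p_1^2\log\tau$ and its $\p_1$-derivatives. Second, the solitons
\begin{equation}\label{sol}
\tau=\sum_{I\subset\{1,\dots,n\}}c_I\prod_{\substack{i,j\in I\\ i<j}}\Big(\frac{a_i-a_j}{a_i+a_j}\Big)^2\prod_{i\in I}e^{2\sum_m p_ma_i^m},\qquad c_I=\prod_{i\in I}c_i,
\end{equation}
are $\tau$-functions.

Let $\p^x$ and $\p^y$ act on the two factors of $\tau\otimes\tau$, and put $\Sigma=\p^x+\p^y$ and $\HD=\p^x-\p^y$. A polynomial $P$ is a \emph{Hirota equation} if $P(\HD)\,\tau\otimes\tau$ vanishes on the diagonal $x=y$ for every KdV $\tau$-function $\tau$. For two power series in $\p^x,\p^y$ we write $\equiv$ if every weight component of their difference has this vanishing property. On the diagonal $\Sigma_m$ acts as $\p_m$, so multiplication by a series in $\Sigma$ preserves $\equiv$.

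\begin{lemma}\label{dense}
If $P(\HD)\,\tau\otimes\tau$ vanishes on the diagonal for all solitons, then $P$ is a Hirota equation.
\end{lemma}

\begin{proof}
On the diagonal, $\tau^{-2}P(\HD)\,\tau\otimes\tau$ is a polynomial in the derivatives of $\log\tau$ of order at least two. Hence it is a universal polynomial in $u,\p_1u,\dots,\p_1^{n-1}u$ for some $n$. Take (\ref{sol}) with $n$ distinct positive numbers $a_i$. Then $\p_1^ju|_{p=0}=\sum_ic_i(2a_i)^{j+2}+O(c^2)$. The Vandermonde determinant is nonzero, so these $n$ values fill an open subset of $\C^n$. The polynomial is therefore zero.
\end{proof}

\paragraph{The Givental operator.}
We consider \emph{symmetric Gaussian operators} $e^D$, where
\begin{equation}\label{D}
D=\tfrac12A(\p^x,\p^x)+\tfrac12A(\p^y,\p^y)+C(\p^x,\p^y)+\p^x[\phi]+\p^y[\phi],
\end{equation}
$A$ and $C$ are kernels, and $\phi$ is an odd power series.

A semisimple two-dimensional Frobenius manifold of conformal dimension $d=2\mu\ne0$ has canonical coordinates $u_\pm$. If $u_+-u_-=4/q$, then $\Delta_+=-\Delta_-={\rm const}\cdot q^{-d}$ \cite{Dub}. The case $d=1$ is $\CP^1$. Givental's matrix $R$ is found from the recursion of \cite[\S3.2]{SS}, in which the connection coefficient $i/4$ becomes $id/4$. The result is
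\[
R(-z)=\begin{pmatrix}F(z)&-iG(-z)\\ iG(z)&F(-z)\end{pmatrix},\qquad
\mu G_n=-nF_n,\quad G_{n+1}=-\frac q4(nG_n+\mu F_n),
\]
where $F_n,G_n$ are the Taylor coefficients and $F_0=1$. Thus
\begin{equation}\label{FG}
F(z)=\sum_{n\ge0}\frac{(\mu)_n(-\mu)_n}{n!}\Big(-\frac{qz}4\Big)^n,\qquad G(z)=-\frac{z}{\mu}F'(z).
\end{equation}

As in \cite{SS,A}, we rescale the second set of times by $t_k\to(-1)^{k-1}t_k$ and write $\hbar$ for $\hbar\Delta_+$. Both $\tau$-functions in (\ref{giv}) then become $\tb(\hbar;\cdot)$, and the operator takes the form (\ref{D}) with
\begin{equation}\label{AC}
\begin{gathered}
A=\mathcal B\,\frac{1-F(z)F(w)+G(z)G(w)}{z+w},\qquad
C=\mathcal B\,\frac{F(z)G(w)-G(z)F(w)}{z-w},\\
\phi=\hbar^{-1/2}\,\mathcal B\big(z(1-F(z)-G(z))\big).
\end{gathered}
\end{equation}
Here $\mathcal B$ replaces $z^k$ by $a^{2k+1}/(2k+1)!!$ and $w^l$ by $b^{2l+1}/(2l+1)!!$. We call this operator $D'_d$. For $d=1$, the three expressions under $\mathcal B$ are the generating functions of the coefficients $V^{++}_{kl}$, $i(-1)^{l-1}V^{+-}_{kl}$ and $T_k^+$ of \cite{A}. So $D'_1=D'$.

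\section{Virasoro operators at the origin}

To restrict an operator to the origin, we move all times to the left and set them to zero.

\begin{theorem}\label{pbw}
Fix any order of the operators $L_n$. At the origin, every polynomial $B$ in the derivatives is a unique finite linear combination of the ordered monomials $\prod_nL_n^{m_n}$. The coefficient of the monomial $1$ is $B\tb|_{t=0}$.
\end{theorem}

\begin{proof}
By (\ref{vir}), $2^{n+1}L_n$ is the sum of $-\hbar^{-1/2}\p_{2n+3}$ and an operator of weight $2n$. So at the origin $\prod L_n^{m_n}$ is a nonzero multiple of $\prod\p_{2n+3}^{m_n}$ plus a polynomial of lower weight. There are finitely many monomials of each weight, and the first claim follows by induction on the weight. The second follows from $L_n\tb=0$.
\end{proof}

We will also need the action of the operators $L_n$, $n>0$, as changes of the variable $a$. This action is well known (see, for instance, \cite{A3}). We derive the form that we use.

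\begin{lemma}\label{change}
Let $\xi(a)=a\sqrt{1+\lambda a^2}$ and $Q_\xi=\big[\log\frac{\xi(a)-\xi(b)}{a-b}\big]\odd$. Then, as formal series in $\lambda$ and the times,
\[
\big(e^{\frac12Q_\xi(\p,\p)}\tb\big)[\Psi\circ\xi]=\tb[\Psi].
\]
\end{lemma}

\begin{proof}
We have $\p_\lambda\xi=\eta\,\xi'$ with $\eta=a^3/(2+4\lambda a^2)$. By (\ref{vir}), $\tb$ is annihilated by
\[
\mathcal L=\p[\eta\Psi']+\tfrac12Q_\eta^0(\p,\p),\qquad Q^0_\eta=\frac{b\,\eta(a)-a\,\eta(b)}{a^2-b^2}.
\]
Since $Q_\xi=\frac12\log\frac{\xi(a)-\xi(b)}{\xi(a)+\xi(b)}-\frac12\log\frac{a-b}{a+b}$, we get
\[
\p_\lambda Q_\xi=\big(\eta(a)\p_a+\eta(b)\p_b\big)Q_\xi+Q^0_\eta .
\]
Moving $e^{\frac12Q_\xi(\p,\p)}$ to the right through $p_m$ replaces $p_m$ by $p_m+\sum_n(Q_\xi)_{mn}\p_n$. Hence
\[
e^{\frac12Q_\xi(\p,\p)}\mathcal L=\big(\p[\eta\Psi']+\tfrac12(\p_\lambda Q_\xi)(\p,\p)\big)\,e^{\frac12Q_\xi(\p,\p)} .
\]
Also $\p_\lambda(\Psi\circ\xi)=\eta\,(\Psi\circ\xi)'$. So the $\lambda$-derivative of the left side of the lemma is $(e^{\frac12Q_\xi(\p,\p)}\mathcal L\tb)[\Psi\circ\xi]=0$. At $\lambda=0$ the two sides agree.
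\end{proof}

\section{When the bilinear operator factorizes}

If $C=0$, then $e^D$ is already a tensor square. The remaining cases are described by the following theorem.

\begin{theorem}\label{main}
Let $D$ be an operator (\ref{D}) with $C\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $e^D\equiv\ell_+\otimes\ell_-$ for some $\ell_\pm\in\C[[\p_1,\p_3,\dots]]$.
\item[(ii)] There is a series $\zeta(a)=1+\rho a+\dots$ with $\rho\neq0$ such that
\begin{equation}\label{sphere}
A=\Big[\log\frac{\zeta(a)-\zeta(b)}{a-b}\Big]\odd,\qquad C=\Big[\log\big(\zeta(a)+\zeta(b)\big)\Big]\odd .
\end{equation}
\end{enumerate}
In this case the factors are unique up to order and constant multiples. With $\theta=[\log\zeta]\odd$ they are
\begin{equation}\label{ell}
\ell_\pm=\exp\Big(\tfrac12(A+C)(\p,\p)+\p[\phi]\pm\tfrac12\p[\theta]\Big).
\end{equation}
Moreover,
\begin{gather}
e^D-\tfrac12(\ell_+\otimes\ell_-+\ell_-\otimes\ell_+)=e^{\frac14(A+C)(\Sigma,\Sigma)+\Sigma[\phi]}\,H(\HD),\label{rem}\\
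H(\HD)=e^{\frac14(A-C)(\HD,\HD)}-e^{\frac14(A+C)(\HD,\HD)}\cosh\tfrac12\HD[\theta],\label{H}
\end{gather}
and every weight component of $H$ is a Hirota equation.
\end{theorem}

In (\ref{sphere}) the two copies of $\tau$ sit at the points $\zeta=\pm1$ of a sphere, which the involution $\zeta\to-\zeta$ exchanges. The implication (ii)$\Rightarrow$(i) comes from splitting a determinant into even and odd parts. This is the classical mechanism behind the factorization of the even Hermitian matrix model.

\begin{proof}
We apply the operators to the solitons (\ref{sol}). A shift of the times only rescales the $c_i$, so we work at $p=0$ and treat the $c_i$ as indeterminates. Terms of weight $k$ contribute rational functions of degree $k$ in the $a_i$. So an identity in each weight is the same as one identity over the fraction field of $\C[[a_1,\dots,a_n]]$.

Put
\[
\alpha(a,b)=\Big(\frac{a-b}{a+b}\Big)^2e^{4A(a,b)},\qquad \beta(a,b)=e^{4C(a,b)}.
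\]
Subscripts $i,j$ mean evaluation at $a_i,a_j$, and $\alpha_I$ is the product of the $\alpha_{ij}$ over $i<j$ in $I$. We absorb $e^{2A(a_i,a_i)+2\phi(a_i)}$ into $c_i$. Then $e^D\tau\otimes\tau$ at the origin equals
\[
\Pi=\sum_{I,J}c_Ic_J\,\alpha_I\alpha_J\prod_{i\in I,\,j\in J}\beta_{ij}.
\]
For a series $s(a)$ we define
\[
\widetilde\Pi=\Big(\sum_Ic_I\widetilde m^+_I\Big)\Big(\sum_Ic_I\widetilde m^-_I\Big),\qquad
\widetilde m_I^\pm=(\alpha\beta)_I\prod_{i\in I}(1\pm s_i).
\]

\emph{Proof that (ii) implies (i).} Put $z_i=\zeta(a_i)$ and $z_i^*=\zeta(-a_i)$. Condition (\ref{sphere}) says that
\begin{equation}\label{cross}
\alpha_{ij}=\frac{(z_i-z_j)(z_i^*-z_j^*)}{(z_i-z_j^*)(z_i^*-z_j)},\qquad
\beta_{ij}=\frac{(z_i+z_j)(z_i^*+z_j^*)}{(z_i+z_j^*)(z_i^*+z_j)}.
\end{equation}
In particular $e^{2C(a,a)}=1/\cosh\theta(a)$. So the operators (\ref{ell}) give $\ell_+\tau\cdot\ell_-\tau=\widetilde\Pi$, with $s_i=\tanh\theta(a_i)=(z_i-z_i^*)/(z_i+z_i^*)$.

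The Cauchy determinant formula gives, for any pairs $(X_i,Y_i)$,
\[
\det\Big(\delta_{ij}+c_i\frac{X_i-Y_i}{X_i-Y_j}\Big)=\sum_Ic_I\prod_{\substack{i,j\in I\\ i<j}}\frac{(X_i-X_j)(Y_i-Y_j)}{(X_i-Y_j)(Y_i-X_j)}.
\]
Apply it to the $2n$ pairs $(z_i,z_i^*)$ and $(-z_i,-z_i^*)$, both with the coefficient $c_i$. We obtain
\[
\Pi=\det\begin{pmatrix}1+M&M'\\M'&1+M\end{pmatrix}=\det(1+M+M')\det(1+M-M'),
\]
where $M_{ij}=c_i(z_i-z_i^*)/(z_i-z_j^*)$ and $M'_{ij}=c_i(z_i-z_i^*)/(z_i+z_j^*)$. Now
\[
(M+M')_{ij}=c_i(1+s_i)\frac{z_i^2-z_i^{*2}}{z_i^2-z_j^{*2}},\qquad
(M-M')_{ij}=c_i(1-s_i)\frac{z_i^2-z_i^{*2}}{z_i^2-z_j^{*2}}\cdot\frac{z_j^*}{z_i^*}.
\]
The last ratio is a conjugation by a diagonal matrix. The Cauchy formula for the pairs $(z_i^2,z_i^{*2})$ therefore gives $\Pi=\widetilde\Pi$.

Identity (\ref{rem}) follows by substituting $\p^x=\frac12(\Sigma+\HD)$ and $\p^y=\frac12(\Sigma-\HD)$. We have just shown that its left side vanishes on solitons on the diagonal. The exponential on its right side is an invertible series in $\Sigma$, so every component of $H$ vanishes on solitons. By Lemma \ref{dense} these components are Hirota equations. This proves (i).

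\medskip
\emph{Proof that (i) implies (ii).} Taking $\tau=1$, we may normalize the constant terms of $\ell_\pm$ to be $1$. On a soliton, $\ell_\pm\tau|_{p=0}=\sum_Ic_Im_I^\pm$, where $m_I^\pm$ depends only on the $a_i$ with $i\in I$. By assumption
\begin{equation}\label{fact}
\Pi=\Big(\sum_Ic_Im_I^+\Big)\Big(\sum_Ic_Im_I^-\Big).
\end{equation}
The coefficients of $c_1$ and $c_1^2$ show that $m^\pm_{\{i\}}=1\pm s(a_i)$ for some $s\in a\C[[a]]$, and that $1-s(a)^2=\beta(a,a)$.

Suppose that $s=0$. The coefficients of $c_1^2c_2$ and $c_1c_2$ then give
\[
m^+_{\{1,2\}}+m^-_{\{1,2\}}=2\alpha_{12}\beta_{12}=2\alpha_{12}+2\beta_{12}-2 .
\]
Hence $(1-\alpha)(1-\beta)=0$, which forces $C=0$. So $s\ne0$.

\emph{Step 1: $m_I^\pm=\widetilde m_I^\pm$ for all $I$.} In both $\Pi$ and $\widetilde\Pi$, the coefficient of $c_1^2c_J$ with $1\notin J$ is the coefficient of $c_J$ multiplied by $\beta_{11}\prod_{j\in J}\alpha_{1j}\beta_{1j}$. Let $I=\{1,\dots,n\}$ with $n\ge2$, and assume the claim for smaller sets. Then $\Pi$ and $\widetilde\Pi$ have the same coefficient of $c_2\cdots c_n$, and so the same coefficient of $c_1c_I$. The same holds for $c_2c_I$. By (\ref{fact}),
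\[
(1-s_i)(m_I^+-\widetilde m_I^+)+(1+s_i)(m_I^--\widetilde m_I^-)=0,\qquad i=1,2 .
\]
The determinant of this system is $2(s_2-s_1)\neq0$, which proves the claim. In particular $\Pi=\widetilde\Pi$.

The series $s$ is determined up to sign. The $m_I^\pm$ determine $\ell_\pm$, because the odd power sums are algebraically independent. This proves the uniqueness of the factors.

\emph{Step 2: two and three solitons.} Put
\[
U=\frac{1+\alpha}{1-\alpha},\qquad V=\frac{1+\beta}{1-\beta},\qquad\sigma=\frac1s .
\]
The coefficient of $c_1c_2$ in $\Pi=\widetilde\Pi$ gives $(1-\alpha_{12})(1-\beta_{12})=s_1s_2(1-\alpha_{12}\beta_{12})$, that is, $U_{12}+V_{12}=2\sigma_1\sigma_2$. We can therefore write
\[
U_{ij}=\sigma_i\sigma_j-K_{ij},\qquad V_{ij}=\sigma_i\sigma_j+K_{ij},\qquad N_{ij}:=U_{ij}V_{ij}=\sigma_i^2\sigma_j^2-K_{ij}^2 .
\]
Since $U(a,a)=1$, we have $K_{ii}=\sigma_i^2-1$.

In the coefficient of $c_1c_2c_3$, let the sign $e_i=\pm1$ record which of the two factors supplies $c_i$. Apart from the common denominator $(U_{ij}+1)(V_{ij}+1)$, a pair $i<j$ contributes $(U_{ij}-e_ie_j)(V_{ij}+e_ie_j)$ to $\Pi$. It contributes $(U_{ij}-e_ie_j)(V_{ij}-e_ie_j)$ to $\widetilde\Pi$. Hence
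\[
\sum_e\prod_{i<j}(N_{ij}-1-2e_ie_jK_{ij})=\sum_e\prod_i\Big(1+\frac{e_i}{\sigma_i}\Big)\prod_{i<j}(N_{ij}+1-2e_ie_j\sigma_i\sigma_j).
\]
After division by $8$, the left side is $\prod(N_{ij}-1)-8K_{12}K_{13}K_{23}$ and the right side is
\[
\prod(N_{ij}+1)-8\sigma_1^2\sigma_2^2\sigma_3^2+\sum_{\rm cyc}\big(4(N_{12}+1)\sigma_3^2-2(N_{13}+1)(N_{23}+1)\big).
\]
The right side minus the left side equals
\[
4\Big(\prod_i(\sigma_i^2-1)-\sum_{\rm cyc}K_{12}^2(\sigma_3^2-1)+2K_{12}K_{13}K_{23}\Big).
\]
So the three-soliton condition is
\begin{equation}\label{gram}
\det(K_{ij})_{i,j=1}^3=0 .
\end{equation}

\emph{Step 3: solution of (\ref{gram}).} The substitution $a\to-a$ inverts $\alpha$ and $\beta$, so it changes the signs of $U$ and $V$. Hence $s$ is odd, and $s=\tanh\theta$ for an odd series $\theta\ne0$. Put
\[
\kappa(a,b)=K\sinh\theta(a)\sinh\theta(b)=\cosh\theta(a)\cosh\theta(b)-U\sinh\theta(a)\sinh\theta(b).
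\]
The series $(a+b)^2(1-\alpha)=4ab-(a-b)^2(e^{4A}-1)$ is $ab$ times a unit. So $abU$ is a power series, and $\kappa\in\C[[a^2,b^2]]$. Also $\kappa(a,a)=1$.

By (\ref{gram}), $\det(\kappa_{ij})=0$. Setting $a_3=0$ gives
\[
\big(\kappa(a,b)-\kappa(a,0)\kappa(b,0)\big)^2=\big(\kappa(a,0)^2-1\big)\big(\kappa(b,0)^2-1\big).
\]
Thus $\kappa(a,0)^2-1$ is zero or has even order in $a^2$. It therefore equals $\sinh^2v(a)$ for some $v\in a^2\C[[a^2]]$, and $\kappa(a,0)=\cosh v(a)$. Taking the square root and fixing its sign at $a=b$, we find
\[
\kappa(a,b)=\cosh\big(v(a)-v(b)\big).
\]
Solving for $\alpha$ and $\beta$ gives
\[
\alpha_{ij}=\frac{\cosh(v_i-v_j)-\cosh(\theta_i-\theta_j)}{\cosh(v_i-v_j)-\cosh(\theta_i+\theta_j)},\qquad
\beta_{ij}=\frac{\cosh(v_i-v_j)+\cosh(\theta_i-\theta_j)}{\cosh(v_i-v_j)+\cosh(\theta_i+\theta_j)}.
\]
These are the cross-ratios (\ref{cross}) for $\zeta=e^{v+\theta}$.

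Finally, let $k$ be the order of $\zeta-1$. By (\ref{cross}), the leading homogeneous part of $\alpha$ is $1$ for even $k$ and $(a^k-b^k)^2/(a^k+b^k)^2$ for odd $k$. It must equal $(a-b)^2/(a+b)^2$, so $k=1$. This proves (ii).
\end{proof}

We now apply the theorem to the operators (\ref{AC}). Define $\ve$ and the odd series $r(a)$ by
\[
\ve=\sqrt{q/2},\qquad \sinh\frac r2=\frac{\ve a}2 .
\]

\begin{theorem}\label{frob}
Let $d\ne0$. The operator $e^{D'_d}$ factorizes modulo Hirota equations if and only if $d\in\{1,\frac13,-1\}$. In these cases (\ref{sphere}) holds with the following series $\zeta$.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
d&\zeta&\rho&2\cosh r\\ \hline
1&\dfrac{1+i\tanh(r/2)}{1-i\tanh(r/2)}&i\ve&\dfrac{4\zeta}{1+\zeta^2}\\
\frac13&\cosh\frac r3+i\sqrt3\sinh\frac r3&i\ve/\sqrt3&3\zeta-\zeta^3\\
-1&e^r&\ve&\zeta+\zeta^{-1}
\end{array}
\]
\end{theorem}

\begin{proof}
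\emph{Necessity.} Suppose that (\ref{sphere}) holds. Write $\log\zeta=\rho(a+\nu_2a^2+\nu_3a^3+\dots)$ and $Y=\log\zeta(a)-\log\zeta(b)$. Then
\[
A=\Big[\log\frac Y{a-b}+\frac{Y^2}{24}+\dots\Big]\odd,\qquad
C=\Big[\frac{Y^2}8-\frac{Y^4}{192}+\frac{Y^6}{2880}+\dots\Big]\odd .
\]
With $c=-\rho^2/4$ and $\nu=\nu_3+c/3$, this gives
\[
C_{11}=c,\qquad C_{13}=c\nu,\qquad A_{11}=\nu-\nu_2^2,\qquad C_{33}=c\nu^2+\tfrac13c^3-2c^2\nu_2^2 .
\]
Eliminating $\nu$ and $\nu_2$, we obtain
\begin{equation}\label{obstr}
C_{11}C_{33}-C_{13}^2+2C_{11}^2C_{13}-\tfrac13C_{11}^4-2C_{11}^3A_{11}=0 .
\end{equation}
For the operators (\ref{AC}) the left side is proportional to $q^4$, so we may put $q=4$. Then
\[
A_{11}=-\mu^2,\quad C_{11}=\mu,\quad C_{13}=\tfrac13\mu(\mu^2-1),\quad C_{33}=\tfrac19\mu(\mu^2-1)(\mu^2-2).
\]
In particular $C\ne0$, and (\ref{obstr}) becomes
\[
\tfrac19\,\mu^2(4\mu^2-1)(6\mu-1)=0 .
\]

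\emph{Sufficiency.} Put $X=a^2/2=(\cosh r-1)/\ve^2$, and extend $\mathcal B$ by $\mathcal B(z^{-1})=a^{-1}$. Under $\mathcal B$, division by $z$ becomes $\p_X$. Let $\hat F=\mathcal B(F/z)$ and $\hat G=\mathcal B(G/z)$. From (\ref{FG}),
\[
a\hat F={}_2F_1\big(\mu,-\mu;\tfrac12;-\sinh^2\tfrac r2\big)=\cosh\mu r,\qquad a\hat G=-\frac a{2\mu}\p_a(a\hat F).
\]
Thus
\begin{equation}\label{hat}
\hat F=\frac\ve2\,\frac{\cosh\mu r}{\sinh(r/2)},\qquad \hat G=-\frac\ve2\,\frac{\sinh\mu r}{\cosh(r/2)}.
\end{equation}
Formulas (\ref{AC}) give
\begin{equation}\label{pde}
\begin{aligned}
(\p_{X(a)}+\p_{X(b)})A&=\frac1{ab}-\hat F(a)\hat F(b)+\hat G(a)\hat G(b),\\
(\p_{X(a)}-\p_{X(b)})C&=\hat G(a)\hat F(b)-\hat F(a)\hat G(b).
\end{aligned}
\end{equation}
These equations determine the kernels $A$ and $C$, since multiplication by $z^{-1}\pm w^{-1}$ is injective.

In each row of the table, $\p_X=\upsilon(\zeta)\p_\zeta$ for an even rational function $\upsilon$. Its only finite poles are simple poles at $\pm1$, and it is $O(\zeta^2)$ at infinity. Since $\p_X\zeta=\rho/a+\dots$, we have
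\[
\upsilon(\zeta)=\frac{\rho^2}{\zeta-1}-\frac{\rho^2}{\zeta+1}+\upsilon_0+\upsilon_2\zeta^2 .
\]
Writing $\zeta_a=\zeta(a)$, we get
\begin{align*}
(\p_{X(a)}+\p_{X(b)})\log\frac{\zeta_a-\zeta_b}{a-b}&=\frac1{ab}-\frac{\rho^2}{(\zeta_a-1)(\zeta_b-1)}+\frac{\rho^2}{(\zeta_a+1)(\zeta_b+1)}+\upsilon_2(\zeta_a+\zeta_b),\\
(\p_{X(a)}-\p_{X(b)})\log(\zeta_a+\zeta_b)&=\frac{\rho^2}{(\zeta_a-1)(\zeta_b+1)}-\frac{\rho^2}{(\zeta_a+1)(\zeta_b-1)}+\upsilon_2(\zeta_a-\zeta_b).
\end{align*}
The terms with $\upsilon_2$ disappear under $[\;\cdot\;]\odd$. So the kernels (\ref{sphere}) solve (\ref{pde}) provided that
\[
\Big[\frac\rho{\zeta-1}\Big]\odd=\hat F,\qquad \Big[\frac\rho{\zeta+1}\Big]\odd=-\hat G .
\]
For $d=\pm1$ this is immediate from (\ref{hat}). For $d=\frac13$ it follows from
\begin{align*}
(\zeta(a)-1)(\zeta(-a)-1)&=4\sinh\tfrac r6\sinh\tfrac r2,\\
(\zeta(a)+1)(\zeta(-a)+1)&=4\cosh\tfrac r6\cosh\tfrac r2.\qedhere
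\end{align*}
\end{proof}

For $d=-1$ and $\tau=\tb$, the factorization is a counterpart of the known results on the even GUE \cite{DLYZ,YZ}.

\section{Two linear equations for $\CP^1$}

Let $d=1$, and put
\[
\xi=\frac{\sinh r}\ve=a\sqrt{1+\frac{qa^2}8}.
\]
The first row of the table gives $\zeta^2=(1+i\ve\xi)/(1-i\ve\xi)$, a M\"obius function of $\xi$. Hence
\[
A+C=Q_\xi,\qquad \theta=i\arctan\ve\xi .
\]
By (\ref{hat}), $\hat F+\hat G=\ve/\sinh r$. Integrating twice in $X$, we find from (\ref{AC}) that
\[
\phi-\frac{a^3}{3\sqrt\hbar}=\frac{\Phi(\xi)}{\sqrt\hbar},\qquad
\Phi(\xi)=\frac{\ve\xi-\sqrt{1+\ve^2\xi^2}\,\operatorname{arcsinh}\ve\xi}{\ve^3}.
\]
Define
\begin{gather*}
E=\tfrac12Q_\xi(\p,\p)+\p[\phi],\qquad \Lambda=\tfrac i2\,\p[\arctan\ve\xi(a)],\\
\Psi_\pm(\xi)=\frac{\Phi(\xi)}{\sqrt\hbar}\pm\frac i2\arctan\ve\xi .
\end{gather*}

\begin{theorem}\label{cp1}
Let
\begin{equation}\label{fg}
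f=e^E\cosh\Lambda,\qquad g=\frac i{\sqrt{2\hbar q}}\,e^E\sinh\Lambda .
\end{equation}
\begin{enumerate}
\item[(a)] The relation (\ref{conj}) holds to all orders in $q$. The difference of its two sides is the right side of (\ref{rem}).
\item[(b)] For arbitrary times $p$, with $P(\xi)=\sum_mp_m\,a(\xi)^m$,
\[
e^{D'}\tb\otimes\tb\big|_{x=y=p}=\tb[\Psi_++P]\;\tb[\Psi_-+P].
\]
\item[(c)] $\tb[\Psi_+]=\tb[\Psi_-]=1$. Equivalently, the linear equations (\ref{lin}) hold.
\end{enumerate}
\end{theorem}

Before the proof we compare (\ref{fg}) with \cite{A}. The first terms are
\begin{align*}
f&=1+q\big(\tfrac1{16}\p_{t_2}-\tfrac\hbar{32}\p_{t_0}^2\big)+O(q^2),\\
g&=-\tfrac14\p_{t_0}+q\big(\tfrac5{64}\p_{t_1}-\tfrac1{64}\p_{t_0}\p_{t_2}-\tfrac\hbar{384}\p_{t_0}^3\big)+O(q^2).
\end{align*}
At the origin they equal
\[
1-q\big(\tfrac1{60}L_1+\tfrac{7\hbar}{240}L_{-1}^2\big),\qquad
\tfrac14L_{-1}+q\big(\tfrac\hbar{320}L_{-1}^3-\tfrac1{240}L_{-1}L_1-\tfrac1{20}L_0\big),
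\]
as found there. The series (\ref{H}) starts with $\frac{q^2}{768}(\HD_1^4-4\HD_1\HD_3)$, which is the term $\frac{\hbar q^2}{768}\mathbf H_1$ of \cite{A}.

\begin{proof}
The factors (\ref{ell}) are $\ell_\pm=e^{E\pm\Lambda}=f\mp i\sqrt{2\hbar q}\,g$. So (a) follows from Theorems \ref{main} and \ref{frob}. Each power of $q$ involves only finitely many weights, so (a) may be applied to $\tb$. Lemma \ref{change} with $\lambda=q/8$ gives
\[
(\ell_\pm\tb)(p)=\tb[\Psi_\pm+P].
\]
This proves (b), and it shows that the two statements in (c) are equivalent.

To prove (c) we compute the Baker function at the point $\Psi=\Psi_\pm$. We use a Bessel-type integral, as suggested by the role of Bessel functions in the theory of $\CP^1$ \cite{DYZ}. By the homogeneity of $\tb$, the value $\tb[\Psi]$ depends only on $\hbar^{1/6}\ve$, so we put $\hbar=1$. We write $k$ for $\xi$, and set
\[
\iota=\pm i,\qquad r=\operatorname{arcsinh}\ve k,\qquad \gamma=\sqrt{1+\ve^2k^2}.
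\]
All series below belong to $\C((k^{-1}))[[\ve]]$.

\emph{Step 1: the Sato space.} Define a formal Gaussian average by $\langle\delta^{2n}\rangle=(2n-1)!!\,(-k)^{-n}$ and $\langle\delta^{2n+1}\rangle=0$. For a polynomial $h(Y)$ put
\[
\mathcal A(h)=\big\langle h(k+\delta)\,e^{\delta^3/6}\big\rangle,\qquad W=\mathcal A(\C[Y]).
\]
By \cite{Kon,KS}, $W$ is the Sato space of $\tb$. It satisfies $k^2W\subset W$ and is complementary to $k^{-1}\C[[k^{-1}]]$. It contains, coefficientwise, the Baker function
\begin{equation}\label{baker}
\psi=e^{\sum p_mk^m}\,\frac{\tb\big(p_m-\frac1{mk^m}\big)}{\tb(p)}=e^{\sum p_mk^m}\Big(1-\frac{\p_1\log\tb}k+\dots\Big).
\end{equation}
At our point $\sum p_mk^m=\Psi+k^3/3$, which belongs to $\ve\C[k][[\ve]]$. So $\psi$ is the only element of $W[[\ve]]$ of the form $e^{\Psi+k^3/3}(1+O(k^{-1}))$. Indeed, the lowest coefficient in $\ve$ of a difference of two such elements lies both in $W$ and in its complement.

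\emph{Step 2: the Baker function.} Let
\[
S(Y)=\frac{\sinh\ve Y-\gamma\ve Y}{\ve^3},\qquad S_0(Y)=\frac{Y^3}6-\frac{k^2Y}2,\qquad \chi(Y)=\cosh\frac{\ve Y}2+\iota\sinh\frac{\ve Y}2 .
\]
The difference $S-S_0$ belongs to $\ve^2\C[Y,k^2][[\ve]]$. Since $k^2W\subset W$, the series
\[
\varphi=\gamma^{-1/2}\mathcal A\big(\chi e^{S-S_0}\big)=\gamma^{-1/2}\big\langle\chi(k+\delta)\,e^{S(k+\delta)+k^3/3-k\delta^2/2}\big\rangle
\]
belongs to $W[[\ve]]$.

The average vanishes on the image of $\p_\delta+k\delta$. Hence $\langle h(\delta)\rangle=\langle e^{kb\delta+kb^2/2}h(\delta+b)\rangle$ for any $b=O(\ve)$. We take $b=r/\ve-k$, which moves the expansion point to the critical point $r/\ve$ of $S$. There
\begin{align*}
S(r/\ve+\delta)&=\Phi+k\,\frac{\cosh\ve\delta-1}{\ve^2}+\gamma\,\frac{\sinh\ve\delta-\ve\delta}{\ve^3},\\
\chi(r/\ve+\delta)&=\sqrt{1+\iota\ve k}\,\Big(\cosh\frac{\ve\delta}2+\frac{\iota+\ve k}\gamma\sinh\frac{\ve\delta}2\Big).
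\end{align*}
The second line follows from $\chi^2=1+\iota\sinh\ve Y$. Since $\gamma^{-1/2}\sqrt{1+\iota\ve k}=e^{\frac\iota2\arctan\ve k}$, we obtain $\varphi=e^{\Psi+k^3/3}\,\Omega$, where
\[
\Omega=\Big\langle\Big(\cosh\frac{\ve\delta}2+\frac{\iota+\ve k}\gamma\sinh\frac{\ve\delta}2\Big)
\exp\Big(k\,\frac{\cosh\ve\delta-1-\ve^2\delta^2/2}{\ve^2}+\gamma\,\frac{\sinh\ve\delta-\ve\delta}{\ve^3}\Big)\Big\rangle .
\]

Expand this expression in $\delta$. It is invariant under $(\delta,\gamma)\to(-\delta,-\gamma)$, and only even powers of $\delta$ contribute. So only even powers of $\gamma$ occur. They are nonnegative, because $\gamma^{-1}$ appears at most once. As $\gamma^2=1+\ve^2k^2$, every term of the average is a Laurent polynomial in $k$ with coefficients in $\C[\ve]$.

Give $k$ and $\gamma$ degree $1$, and give $\delta$ degree $-\frac12$. Every term of the exponent, and every term of the prefactor other than $1$, has negative degree. Only finitely many terms exceed a given degree. Hence
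\begin{align*}
\Omega&=1+\frac{\ve^2}8\langle\delta^2\rangle+\frac{\ve^2k}{24}\langle\delta^4\rangle+\frac{\ve(\iota+\ve k)}{12}\langle\delta^4\rangle+\frac{\gamma^2}{72}\langle\delta^6\rangle+O(k^{-2})\\
&=1+\frac{\ve^2}{24k}+O(k^{-2}).
\end{align*}
By Step 1, $\varphi=\psi$. Comparison with (\ref{baker}) gives $\p_1\log\tb=-\ve^2/24$.

\emph{Step 3: the value of $\tb$.} Write $\{h\}$ for $\p[h]\log\tb$ at the point $\Psi$. We have just found $\{k\}=-\ve^2/24$. Since $p_1=\iota\ve/2$, the constraints $L_0$ and $L_{-1}$ give
\[
\{k\Psi'\}=-\frac18,\qquad \{\Psi'/k\}=-\frac{p_1^2}2=\frac{\ve^2}8 .
\]
Direct differentiation gives
\[
(1+\ve^2k^2)\frac{\Psi'}k=\ve^2\Phi-k+\frac{\iota\ve}{2k},\qquad \ve\p_\ve\Psi=k\Psi'-3\Phi .
\]
The first identity implies $\ve^2\{\Phi\}-\{k\}=\ve^2/8-\ve^2/8=0$, so $\{\Phi\}=-1/24$. The second then implies
\[
\ve\p_\ve\log\tb[\Psi]=-\frac18+\frac3{24}=0 .
\]
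At $\ve=0$ all times vanish and $\tb=1$. This proves (c).
\end{proof}

In the original times, part (c) says that $\tb(\hbar;t^\pm)=1$ on the two curves
\[
t_k^\pm=(-1)^k\Big(h_k\,q^{k-1}\pm\frac i2\sqrt\hbar\,(2k-1)!!\,(q/2)^{k+1/2}\Big),
\]
where $h_0=h_1=0$ and $h_k=(k-1)!$ for $k\ge2$. The first summand is the shift that defines the class $\mathbb J$ of Kazarian and Norbury \cite{KN}; see also \cite{ABDKS2}. We have not used any property of that class.

\section{Conclusion}

Both conjectures of \cite{A} hold to all orders. The second one expresses the fact that the Givental operator of $\CP^1$ comes from a sphere with an involution. By Theorem \ref{main}, this is the only way in which a symmetric Gaussian operator that couples the two copies can factorize. For two-dimensional Frobenius manifolds, the single relation (\ref{obstr}) already decides the question.

Our classification does not cover operators that are not symmetric in the two copies, nor operators on three or more copies. In particular, it says nothing about $\CP^2$. Also, we have evaluated the two factors on $\tb$ only for $d=1$. For $d=\frac13$ the series $\log\zeta$ is not odd, so Lemma \ref{change} does not apply, and a different argument would be needed.

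\end{document}
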